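\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\normalfont(\roman*)},leftmargin=8mm,itemsep=3pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Random bases, Kronecker products, and prime factors of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Liang, Wang and Wang recently proved that every simple connected matroid of rank at least two factors uniquely into primes with respect to the tensor product. We study the problem of finding this factorization.

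Our main result is a deterministic polynomial time algorithm for matroids given by a matrix over $\Q$, or over any fixed number field. In matrix terms, the algorithm recovers the factors of a Kronecker product that has been hidden by row operations, by scaling columns, and by permuting columns. It uses submodular minimization and convex optimization to construct a probability distribution on the bases whose pairwise correlations respect every tensor factorization.

In the second part of the paper, we show that access to a matrix and connectivity are both needed. With a rank oracle alone, recognizing tensor products on $n$ elements takes $2^{\Omega(n^{1/6})}$ queries, even for matroids representable over $\Q$. For disconnected matroids, the problem is at least as hard as graph isomorphism.
\end{abstract}

\section{Introduction}\label{sec:intro}

A unique factorization theorem comes with a computational question: can the factors be found efficiently? For connected graphs under the Cartesian product, uniqueness was proved by Sabidussi~\cite{Sab} and Vizing~\cite{Viz}, and a polynomial time algorithm followed some twenty years later~\cite{FHS}. Here we consider this question for matroids and their tensor product, an operation studied by Lov\'asz~\cite{Lov}, Mason~\cite{Mas} and Las Vergnas~\cite{LV}.

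Let $M$, $M_1$, $M_2$ be matroids on ground sets $E$, $E_1$, $E_2$, with rank functions $\rk$, $\rk_1$, $\rk_2$. We say that $M$ is a \emph{tensor product} of $M_1$ and $M_2$ \emph{with respect to} an identification $E=E_1\times E_2$ if
\[
\rk(X_1\times X_2)=\rk_1(X_1)\cdot\rk_2(X_2)\qquad\text{for all }X_1\subseteq E_1,\ X_2\subseteq E_2 .
\]
The product is \emph{non-trivial} if $|E_1|,|E_2|\geq2$. A matroid of positive rank with at least two elements is \emph{prime} if it is not a non-trivial tensor product. Products of more than two matroids are defined in the same way.

The basic examples come from matrices. We write $M(A)$ for the column matroid of a matrix $A$, and we always take $A$ to have full row rank. If $A_1$ has columns $a_e$ for $e\in E_1$ and $A_2$ has columns $b_f$ for $f\in E_2$, then the \emph{Kronecker product} $A_1\otimes A_2$ has columns $a_e\otimes b_f$. Its matroid is a tensor product of $M(A_1)$ and $M(A_2)$. For instance,
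\[
\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}\otimes\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}=
\begin{pmatrix}
1&0&1&0&0&0&1&0&1\\
0&1&1&0&0&0&0&1&1\\
0&0&0&1&0&1&1&0&1\\
0&0&0&0&1&1&0&1&1
\end{pmatrix}
\]
exhibits the dual of the graphic matroid of $K_{3,3}$ as a tensor product of two triangles.

Two matrices $A,A'$ with the same column labels are \emph{equivalent} if $A'=UAD$, where $U$ is invertible and $D$ is invertible and diagonal. Equivalent matrices have the same matroid. Once a Kronecker product is replaced by an equivalent matrix and its columns are shuffled, the pattern in the example above disappears.

Huang, Liang, Wang and Wang~\cite{HLWW} proved that a simple connected matroid of rank at least two is a tensor product of prime matroids in a unique way, up to isomorphism and order of the factors. They attach to the matroid a \emph{linking graph}, and show that this construction turns tensor products into Cartesian products. The linking graph is defined through shortest circuits, and finding a shortest circuit of a rational matrix is NP-hard~\cite{Kha}. Thus their proof does not give an efficient algorithm. We are not aware of any earlier polynomial time algorithm, even for deciding whether such a matroid is prime.

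Our main result gives one in characteristic zero. Throughout the paper, $\K$ is a fixed number field, for example $\K=\Q$.

\begin{thm}\label{thm:main}
Let $A$ be a matrix over $\K$ with at least two columns, such that $M(A)$ is simple and connected. There is a deterministic algorithm, running in time polynomial in the bit size of $A$, that outputs matrices $A_1,\dots,A_d$ over $\K$ and a labeling of the columns of $A$ such that $A$ is equivalent to $A_1\otimes\dots\otimes A_d$ and each $M(A_i)$ is prime.
\end{thm}

The proof replaces the length of circuits by a statistical measure of closeness. We construct a distribution on the bases of $M(A)$, and measure how strongly two elements repel each other in a random basis. If the distribution is chosen correctly, then this quantity is multiplicative over every tensor factorization, and the strongest repulsions form a Cartesian product of graphs.

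The distributions that we use are those obtained by scaling vectors to radial isotropic position, as in the work of Barthe~\cite{Bar} and Forster~\cite{For}. They are parametrized by their marginals, which range over the relative interior of the base polytope. The main difficulty is to choose an interior point that respects all factorizations without knowing any of them. The uniform vector need not lie in the polytope, and the point of minimum norm may lie on its boundary. A second difficulty is that the correlations are only available approximately, whereas the product structure consists of exact equalities between them.

Reducing a multiplicative product to the Cartesian product is a strategy that goes back to Feigenbaum and Sch\"affer~\cite{FS} and Imrich~\cite{Imr}, who used it for the strong and direct products of graphs. The particular graph that we use is modeled on the linking graph of~\cite{HLWW}.

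One might hope for an algorithm that only uses the rank function. Our second result rules this out.

\begin{thm}\label{thm:oracle}
Consider a randomized algorithm that is given a rank oracle for a matroid on $n$ elements, and decides with probability at least $2/3$ whether the matroid is prime. For infinitely many $n$, the algorithm makes $2^{\Omega(n^{1/6})}$ queries in the worst case. This holds even if the matroid is promised to be simple, connected and representable over $\Q$.
\end{thm}

The connectivity assumption cannot be removed from Theorem~\ref{thm:main} either, unless graph isomorphism has a polynomial time algorithm.

\begin{prop}\label{prop:gi}
Graph isomorphism reduces in polynomial time to deciding whether the matroid of a rational matrix is a non-trivial tensor product.
\end{prop}

Our method relies on an embedding of $\K$ in $\mathbb C$. It does not apply to matrices over finite fields, and we leave that case open.

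\smallskip
\noindent\textbf{Paper Outline.} In Section~\ref{sec:base} we study tight sets in tensor products, and construct the interior point of the base polytope. In Section~\ref{sec:alg} we turn this point into correlations and then into a graph, obtaining Theorem~\ref{thm:main}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:oracle} and Proposition~\ref{prop:gi}.

\section{Tensor products, base polytopes, and tight sets}\label{sec:base}

We follow Oxley~\cite{Oxl} for matroid terminology. We will use the following facts, which are Lemma~2.2, Theorem~1.3 and Corollary~4.1 of~\cite{HLWW}.

\begin{thm}[Huang \emph{et al.}~\cite{HLWW}]\label{thm:hlww}
Let $M$ be a matroid of positive rank that is a tensor product of $M_1$ and $M_2$ with respect to $E=E_1\times E_2$.
\begin{enumerate}
\item $M$ is simple if and only if $M_1$ and $M_2$ are, and connected if and only if $M_1$ and $M_2$ are.
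\item If $M=M(A)$ is simple and connected, then $A$ is equivalent to $A_1\otimes A_2$ for some representations $A_i$ of $M_i$ over the same field.
\item If $M$ is simple, connected and graphic, then the product is trivial.
\end{enumerate}
\end{thm}

In this section and the next, $M=M(A)$ is simple and connected, with $n\geq2$ elements and rank $r$. When we consider a factorization of $M$, it is non-trivial and $A_1,A_2$ are as in Theorem~\ref{thm:hlww}. For vectors $c_i\in\R^{E_i}$, the vector $c_1\otimes c_2\in\R^E$ has entries $c_1(e)c_2(f)$. For $S\subseteq E$ we write $c(S)=\sum_{e\in S}c(e)$.

The \emph{base polytope} $P(M)$ is the convex hull of the characteristic vectors of the bases of $M$. It is given by
\[
P(M)=\{c\in\R^E_+ \mid c(E)=r,\ c(S)\leq\rk(S)\text{ for all }S\subseteq E\}.
\]
Fix $c\in P(M)$. A set $S$ is \emph{tight} if $c(S)=\rk(S)$. We call $c$ \emph{strict} if $\emptyset$ and $E$ are the only tight sets. A strict point has positive entries, because $c(E\setminus\{e\})<r$ for all $e$.

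By submodularity, unions and intersections of tight sets are tight. Write $e\preceq f$ if every tight set that contains $f$ also contains $e$. This is a preorder, and the tight sets are exactly its down-sets. The preorder can be computed in polynomial time by minimizing the submodular function $\rk(S)-c(S)$ over the sets with $f\in S$ and $e\notin S$, see~\cite{GLS}.

\begin{lem}\label{lem:order}
Let $M$ be a tensor product of $M_1$ and $M_2$, and let $c_i\in P(M_i)$ have positive entries. Then $c:=c_1\otimes c_2$ lies in $P(M)$. For the preorders defined by $c$, $c_1$ and $c_2$, we have $(e,f)\preceq(e',f')$ if and only if $e\preceq e'$ and $f\preceq f'$.
\end{lem}

\begin{proof}
The product of a basis of $M_1$ and a basis of $M_2$ is a basis of $M$, hence $c\in P(M)$. The product of two tight sets is tight, which gives the ``only if'' direction.

For the converse, let $T\subseteq E_1\times E_2$ be tight, and let $T_f:=\{e\mid(e,f)\in T\}$ for $f\in E_2$. If $J$ is a basis of $M_2$, then the spans of the sets $T_f\times\{f\}$ with $f\in J$ form a direct sum. Hence $\rk(T)\geq\sum_{f\in J}\rk_1(T_f)$. Writing $c_2$ as a convex combination of bases and averaging, we get
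\[
c(T)=\rk(T)\geq\sum_{f\in E_2}c_2(f)\rk_1(T_f)\geq\sum_{f\in E_2}c_2(f)c_1(T_f)=c(T).
\]
As $c_2$ is positive, each $T_f$ is tight for $c_1$. By symmetry, each set $\{f\mid(e,f)\in T\}$ is tight for $c_2$. So if $(e',f')\in T$, $e\preceq e'$ and $f\preceq f'$, then first $(e,f')\in T$, and then $(e,f)\in T$.
\end{proof}

Let $c^0(M)$ be the point of $P(M)$ with minimum Euclidean norm.

\begin{thm}[Fujishige~\cite{Fuj}]\label{thm:fuj}
A point $c\in P(M)$ equals $c^0(M)$ if and only if all the sets $\{e\mid c(e)\leq\theta\}$, $\theta\in\R$, are tight. This point can be computed with polynomially many submodular function minimizations.
\end{thm}

If $S\subsetneq S'$ are consecutive sets in this chain, then $c^0(M)$ is equal to $(\rk(S')-\rk(S))/|S'\setminus S|$ on $S'\setminus S$. Hence $n!\cdot c^0(M)$ is integral. Since $M$ has no loops, the smallest entry of $c^0(M)$ is positive.

\begin{lem}\label{lem:minnorm}
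If $M$ is a tensor product of $M_1$ and $M_2$, then $c^0(M)=c^0(M_1)\otimes c^0(M_2)$.
\end{lem}

\begin{proof}
Let $c_i:=c^0(M_i)$. By Theorem~\ref{thm:fuj}, $e\preceq e'$ implies $c_i(e)\leq c_i(e')$. By Lemma~\ref{lem:order}, every set $\{(e,f)\mid c_1(e)c_2(f)\leq\theta\}$ is therefore a down-set for $c_1\otimes c_2$, and so it is tight. Now apply Theorem~\ref{thm:fuj} to $M$.
\end{proof}

We next move $c:=c^0(M)$ into the interior, by sending a small amount of its mass upwards in its preorder. Let $h(e)$ be the largest number of steps in a strictly increasing chain that ends at $e$. For $\eps>0$, define
\[
p(e,f):=\frac{c(f)\,\eps^{h(f)}}{\sum_{g\succeq e}c(g)\,\eps^{h(g)}}\quad\text{if }f\succeq e,
\qquad p(e,f):=0\quad\text{otherwise}.
\]
Note that $\sum_f p(e,f)=1$. Let $c^\eps(M)$ be the vector whose entry at $f$ is $\sum_{e}c(e)p(e,f)$.

\begin{lem}\label{lem:interior}
Let $\eps:=1/(2n^2\,n!)$. Then $c^\eps(M)$ is a strict point of $P(M)$, and it can be computed in polynomial time. If $M$ is a tensor product of $M_1$ and $M_2$, then
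\[
c^\eps(M)=c^\eps(M_1)\otimes c^\eps(M_2),
\]
with the same $\eps$ on both sides, and each $c^\eps(M_i)$ is a strict point of $P(M_i)$.
\end{lem}

\begin{proof}
Write $c':=c^\eps(M)$. The formula shows that $c'$ is rational, non-negative and computable in polynomial time, and that $c'(E)=r$. Let $\emptyset\neq S\subsetneq E$. We show that $c'(S)<\rk(S)$.

Suppose first that $S$ is not tight for $c$, so that $c(S)\leq\rk(S)-1/n!$. Let $K$ be an equivalence class of the preorder. All $e\in K$ have the same row $p(e,\cdot)$, and this row is proportional to $c$ on $K$. The elements strictly above $K$ have larger height, so they receive at most a fraction $\eps r/c(K)$ of the mass of $K$. Thus the mass that stays in $K$ contributes at most $c(f)$ to each $f\in K$, and the mass that leaves $K$ is at most $\eps r$. Summing over the classes gives $c'(S)\leq c(S)+\eps n^2<\rk(S)$.

Suppose now that $S$ is tight for $c$. Then $S$ is a down-set, so no mass enters it. If no mass left $S$, then $E\setminus S$ would also be a down-set, hence tight. This would give $\rk(S)+\rk(E\setminus S)=r$, contradicting connectivity. Therefore $c'(S)<c(S)=\rk(S)$.

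Finally, let $M$ be a tensor product. By Lemmas~\ref{lem:order} and~\ref{lem:minnorm}, $c$ and its preorder are the products of the corresponding objects for $M_1$ and $M_2$. Heights add in a product of preorders, and the set of elements above $(e,f)$ is a product set. Hence
\[
p\big((e,f),(e',f')\big)=p_1(e,e')\,p_2(f,f'),
\]
which gives the product formula. The entries of $c^\eps(M_i)$ sum to the rank of $M_i$. Applying the strictness of $c'$ to the sets $S\times E_2$ and $E_1\times S$ shows that both factors are strict.
\end{proof}

\section{Algorithms}\label{sec:alg}

From now on, $c$ denotes the strict point given by Lemma~\ref{lem:interior}. If $1/\sigma$ is a common denominator of its entries, then
\[
\rk(S)-c(S)\geq\sigma\qquad\text{whenever }\emptyset\neq S\subsetneq E,
\]
and we can take $\log(1/\sigma)$ to be polynomial in $n$.

We fix an embedding of $\K$ in $\mathbb C$. For a basis $B$, let $A_B$ be the corresponding square submatrix of $A$. We can compute an integer $L$, polynomial in the size of $A$, such that
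\[
2^{-L}\leq|\det A_B|\leq2^{L}\qquad\text{for every basis }B.
\]
Indeed, after clearing denominators these determinants are non-zero algebraic integers. All their conjugates are bounded by Hadamard's inequality, and the product of the conjugates has modulus at least $1$.

\subsection{Correlations in a random basis}

For $t\in\R^E$, let $\mu_t$ be the distribution on the bases of $M$ in which $B$ has probability proportional to $|\det A_B|^2\exp(t(B))$. Let $D_t$ be the diagonal matrix with entries $\exp(t(e))$, and let
\[
\Pi_t:=D_t^{1/2}A^*(AD_tA^*)^{-1}AD_t^{1/2}.
\]
The distribution $\mu_t$ is determinantal~\cite{Lyo}: for each $S\subseteq E$, the probability that $S\subseteq B$ is the principal minor of $\Pi_t$ indexed by $S$.

Consider the function
\[
\Phi(t):=\ln\det(AD_tA^*)-\langle c,t\rangle
=\ln\sum_B|\det A_B|^2\exp\big(t(B)-\langle c,t\rangle\big),
\]
where the second equality is the Cauchy--Binet formula. Its gradient is the vector of marginals of $\mu_t$ minus $c$. Its second derivative in a direction $v$ is the variance of $v(B)$ under $\mu_t$. Adding a constant to all entries of $t$ changes neither $\Phi$ nor $\mu_t$.

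The next lemma is a quantitative form of Barthe's scaling theorem~\cite{Bar}. Estimates of this type are known, see~\cite{GS,SV}. We include a proof of the version that we need. Let $\osc(v):=\max_e v(e)-\min_e v(e)$.

\begin{lem}\label{lem:scaling}
Up to adding a constant, there is a unique $t^*\in\R^E$ such that $\mu_{t^*}$ has marginals $c$. Moreover:
\begin{enumerate}
\item one can compute in polynomial time a rational $\beta>0$ such that $\mu_{t^*}(B)\geq\beta$ for every basis $B$, and $\Var_{\mu_{t^*}}v(B)\geq\beta\osc(v)^2/2$ for every $v\in\R^E$;
\item given $\xi\in(0,1)$, one can compute a rational $\tilde t$ with $\osc(\tilde t-t^*)\leq\xi$, in time polynomial in the size of $A$ and in $\log(1/\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in\R^E$, let $S_\theta:=\{e\mid v(e)>\theta\}$. The greedy algorithm gives
\begin{align}
\max_B v(B)-\langle c,v\rangle&=\int\big(\rk(S_\theta)-c(S_\theta)\big)\,d\theta\geq\sigma\osc(v),\label{eq:coercive}\\
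\max_B v(B)-\min_B v(B)&=\int\big(\rk(S_\theta)+\rk(E\setminus S_\theta)-r\big)\,d\theta\geq\osc(v),\label{eq:spread}
\end{align}
where $\theta$ ranges between the smallest and the largest entry of $v$. The last inequality uses that $M$ is connected. Modulo constants, $\Phi$ is coercive by~\eqref{eq:coercive} and strictly convex by~\eqref{eq:spread}. So it has a unique critical point $t^*$, which proves the first statement.

We now bound $\osc(t^*)$. Suppose that two consecutive values of $t^*$ differ by $G>0$, and let $S$ be the set of elements above this gap. Let $B$ be a basis with $|B\cap S|<\rk(S)$. Choose $e\in S\setminus B$ such that $(B\cap S)\cup\{e\}$ is independent. The circuit in $B\cup\{e\}$ contains some $f\notin S$, and exchanging $f$ for $e$ increases $t^*(B)$ by at least $G$. Hence $\mu_{t^*}(B)\leq2^{4L}\exp(-G)$. It follows that
\[
\sigma\leq\rk(S)-c(S)=\mathbb E\big[\rk(S)-|B\cap S|\big]\leq n\,2^{n+4L}\exp(-G).
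\]
Thus $\osc(t^*)\leq R-1$ for a computable integer $R$ that is polynomial in the size of $A$.

Fix $e_0\in E$, normalize $t^*(e_0)=0$, and let $Q:=\{t\in[-R,R]^E\mid t(e_0)=0\}$. For each $t\in Q$, every basis has probability at least
\[
\beta:=2^{-n-4L}\,3^{-2nR}
\]
under $\mu_t$. Together with~\eqref{eq:spread}, this gives $\Var_{\mu_t}v(B)\geq\beta\osc(v)^2/2$ for all $t\in Q$. In particular, (i) holds.

Integrating twice along the segment from $t^*$ to a point $t\in Q$, we obtain
\[
\Phi(t)-\Phi(t^*)\geq\frac{\beta}{4}\osc(t-t^*)^2 .
\]
On $Q$, the entries of $AD_tA^*$ and the inverse of its determinant are at most exponential in a polynomial of the input size. So $\Phi$ can be evaluated there to any precision in polynomial time. The ellipsoid method~\cite{GLS} then finds $\tilde t\in Q$ with $\Phi(\tilde t)\leq\Phi(t^*)+\beta\xi^2/4$, which proves (ii).
\end{proof}

Write $\mu:=\mu_{t^*}$ and $\Pi:=\Pi_{t^*}$. For $e,f\in E$, define
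\[
w(e,f):=\frac{|\Pi(e,f)|^2}{\Pi(e,e)\,\Pi(f,f)}\in[0,1].
\]
Then $w(e,e)=1$. Since $\mu$ is determinantal, for $e\neq f$ we have
\begin{equation}\label{eq:repulsion}
w(e,f)=1-\frac{\Pr_\mu(e,f\in B)}{c(e)\,c(f)} .
\end{equation}
Thus $w$ measures how far two elements of a random basis are from being independent.

\begin{lem}\label{lem:w}
Let $\gamma:=\beta/n^2$.
\begin{enumerate}
\item For $e\neq f$ we have $w(e,f)\leq1-\gamma$.
\item The pairs $\{e,f\}$ with $w(e,f)\geq\gamma$ form a connected graph on $E$.
\item If $M$ is a tensor product with respect to $E=E_1\times E_2$, then there are symmetric functions $w_i:E_i\times E_i\to[0,1]$, equal to $1$ on the diagonal, such that
\[
w\big((e,f),(e',f')\big)=w_1(e,e')\,w_2(f,f').
\]
\item All values of $w$ can be computed with error at most $\eta$, in time polynomial in the size of $A$ and in $\log(1/\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
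(i) As $M$ is simple, some basis contains both $e$ and $f$. Now use~\eqref{eq:repulsion}, Lemma~\ref{lem:scaling}(i) and $c(e),c(f)\leq1$.

(ii) Let $\emptyset\neq S\subsetneq E$. Since $|B|$ is constant, the variance of $|B\cap S|$ is minus its covariance with $|B\setminus S|$. By Lemma~\ref{lem:scaling}(i) and~\eqref{eq:repulsion},
\[
\frac\beta2\leq\Var_\mu|B\cap S|=\sum_{e\in S,\ f\notin S}c(e)c(f)\,w(e,f).
\]
The sum has at most $n^2/4$ terms, so some pair across the cut has $w(e,f)\geq\gamma$.

(iii) Replacing $A$ by an equivalent matrix only translates the parameter $t$ of the family $(\mu_t)$. Hence it changes neither $\mu$ nor, by~\eqref{eq:repulsion}, $w$. By Theorem~\ref{thm:hlww}, we may assume that $A=A_1\otimes A_2$.

By Lemma~\ref{lem:interior}, $c=c_1\otimes c_2$ with $c_i$ strict. The existence part of Lemma~\ref{lem:scaling} uses only connectivity and strictness, so it applies to $A_i$ and $c_i$. We obtain $t_i$ such that the corresponding matrix $\Pi_i$ has diagonal $c_i$. Let $t(e,f):=t_1(e)+t_2(f)$. Then $D_t=D_{t_1}\otimes D_{t_2}$, so $\Pi_t=\Pi_1\otimes\Pi_2$, and this matrix has diagonal $c$. By uniqueness, $\Pi=\Pi_1\otimes\Pi_2$. The statement follows, with $w_i$ defined from $\Pi_i$.

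(iv) If $\osc(\tilde t-t^*)\leq\xi$, then $\mu_{\tilde t}(B)/\mu(B)$ lies between $\exp(-n\xi)$ and $\exp(n\xi)$ for every basis $B$. The fraction in~\eqref{eq:repulsion} is at most $1$, so replacing $\mu$ by $\mu_{\tilde t}$ changes it by at most $\exp(n\xi)-1$. The new numerator is a $2\times2$ minor of $\Pi_{\tilde t}$, which we can evaluate to any precision.
\end{proof}

\subsection{From correlations to a Cartesian product}

The \emph{Cartesian product} $\Gamma_1\square\,\Gamma_2$ of two graphs has vertex set $V(\Gamma_1)\times V(\Gamma_2)$. Two vertices are adjacent if they agree in one coordinate and are adjacent in the other.

We now build a graph from approximate values of $w$. We never need to decide whether two values of $w$ are exactly equal. In what follows, a \emph{pair} is a two-element subset of $E$.

Let $\eta:=\gamma^2/(4n^2)$, and compute $\tilde w(p)$ with $|\tilde w(p)-w(p)|\leq\eta$ for each pair $p$. Sort the pairs by $\tilde w$. Cut the sorted list into blocks wherever two consecutive values differ by more than $2\eta$, and number the blocks in increasing order. The \emph{level} $\lev(p)$ is the number of the block containing $p$.

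\begin{lem}\label{lem:levels}
Let $p$ and $q$ be pairs. If $w(p)\leq w(q)$, then $\lev(p)\leq\lev(q)$. If $w(p)+\gamma^2/2\leq w(q)$, then $\lev(p)<\lev(q)$.
\end{lem}

\begin{proof}
Let $w(p)\leq w(q)$. Either $\tilde w(p)\leq\tilde w(q)$, or these two numbers differ by at most $2\eta$ and so lie in the same block. This proves the first statement. Within a block, the values of $w$ differ by at most $2\eta\binom n2\leq\gamma^2/4$. This proves the second.
\end{proof}

Let $\Gamma$ be the following graph on $E$. A pair $p=\{e,f\}$ is an edge if and only if there is no path from $e$ to $f$ that consists of pairs of level greater than $\lev(p)$. This graph can be computed in polynomial time.

\begin{lem}\label{lem:graph}
The graph $\Gamma$ is connected. If $M$ is a tensor product with respect to $E=E_1\times E_2$, then $\Gamma=\Gamma_1\square\,\Gamma_2$ for some graphs $\Gamma_i$ on $E_i$.
\end{lem}

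\begin{proof}
Among the pairs crossing any given cut, one of maximum level is an edge. Hence $\Gamma$ is connected.

Let $w_1,w_2$ be as in Lemma~\ref{lem:w}(iii). Their off-diagonal values are values of $w$, so they are at most $1-\gamma$. We first show that a pair $p=\{(e,f),(e',f')\}$ with $e\neq e'$ and $f\neq f'$ is not an edge.

If $w(p)<\gamma/2$, then by Lemma~\ref{lem:w}(ii) its ends are joined by a path of pairs $q$ with $w(q)\geq\gamma$. By Lemma~\ref{lem:levels}, all of them have a higher level than $p$. If $w(p)\geq\gamma/2$, then
\[
w_1(e,e')-w(p)=w_1(e,e')\big(1-w_2(f,f')\big)\geq w(p)\,\gamma\geq\gamma^2/2,
\]
and similarly $w_2(f,f')-w(p)\geq\gamma^2/2$. So both pairs on the path $(e,f),(e',f),(e',f')$ have a higher level than $p$.

Now let $p=\{(e,f),(e',f)\}$, so that $w(p)=w_1(e,e')$. By Lemma~\ref{lem:levels}, the level of a pair is a non-decreasing function of its value under $w$. Hence there is a threshold $\theta$, depending on $e,e'$ but not on $f$, such that $\lev(q)>\lev(p)$ if and only if $w(q)>\theta$.

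Since $w_2\leq1$, a path of pairs with $w>\theta$ projects to a walk in $E_1$ whose steps have $w_1>\theta$. Conversely, any such walk lifts to $E_1\times\{f\}$. Therefore $p$ is an edge if and only if no such walk joins $e$ to $e'$. This condition does not involve $f$, and it defines $\Gamma_1$. The graph $\Gamma_2$ is obtained symmetrically.
\end{proof}

We recall the factorization theorem for graphs in the form that we need, see also~\cite[Theorem 6.8]{HIK}.

\begin{thm}[\cite{Sab,Viz,FHS}]\label{thm:cartesian}
Given a connected graph $\Gamma$, one can compute in polynomial time an identification $\Gamma=H_1\square\cdots\square\, H_s$, where each $H_j$ has at least two vertices, with the following property. Up to renaming the vertices of the two factors, every identification $\Gamma=\Gamma_1\square\,\Gamma_2$ is obtained by grouping the $s$ coordinates into two sets.
\end{thm}

\subsection{Concluding the proof}

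The graph $\Gamma$ may have more factorizations than $M$. The last ingredient is an exact test that discards the extra ones.

\begin{lem}\label{lem:test}
Given an identification $E=E_1\times E_2$, one can decide in polynomial time whether $M$ is a tensor product with respect to it. If so, one can find submatrices $A_1,A_2$ of $A$ such that $A$ is equivalent to $A_1\otimes A_2$.
\end{lem}

\begin{proof}
Fix $(e_0,f_0)\in E$. Let $A_1$ consist of a maximal independent set of rows of the submatrix on the columns $E_1\times\{f_0\}$. Define $A_2$ in the same way from $\{e_0\}\times E_2$.

If $M$ is a tensor product, then by Theorem~\ref{thm:hlww} the matrix $A$ is equivalent to some $A_1'\otimes A_2'$. Restricting to the two sets of columns shows that $A_i$ is equivalent to $A_i'$. Hence $A$ is equivalent to $A_1\otimes A_2$. Conversely, this equivalence implies that $M$ is a tensor product.

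It remains to test two labeled matrices for equivalence, which is standard. Choose a basis of the first, check that it is a basis of the second, and reduce the matrices to the forms $(I\mid N)$ and $(I\mid N')$. They are equivalent if and only if $N'$ is obtained from $N$ by scaling rows and columns by non-zero factors. For this, $N$ and $N'$ must have the same support. We then solve for the scaling factors along a spanning forest of the bipartite support graph, and check the remaining entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the point $c$ of Lemma~\ref{lem:interior}, the approximations $\tilde w$, and the graph $\Gamma$. We then apply Theorem~\ref{thm:cartesian} to $\Gamma$. Since $s\leq\log_2n$, there are at most $n$ ways to group the coordinates into two non-empty sets. We run the test of Lemma~\ref{lem:test} on each of them.

By Lemma~\ref{lem:graph} and Theorem~\ref{thm:cartesian}, every non-trivial tensor factorization of $M$ is among those tested. So if all tests fail, then $M$ is prime and we output $A$.

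Otherwise, we obtain $A_1$ and $A_2$. Their matroids are simple and connected by Theorem~\ref{thm:hlww}(i), and we recurse on both. Equivalence is preserved by Kronecker products, so the final list of matrices is as required. The recursion makes $O(\log n)$ calls, each on a submatrix of $A$. The total running time is therefore polynomial.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Rank oracles}

We hide a tensor product so that, on almost every set, its rank agrees with that of a uniform matroid. Comparison with a uniform matroid is a classical way to prove oracle lower bounds~\cite{JK}.

Let $k\geq2$, $m:=300k^3$ and $n:=m^2$. Choose generic vectors $a_1,\dots,a_m,b_1,\dots,b_m\in\Q^k$, and let $M$ be the matroid of the vectors $a_i\otimes b_j$ on the grid $\{1,\dots,m\}^2$. Here \emph{generic} means that every set of cells that is independent for some choice of the vectors is independent for ours. This only requires finitely many non-zero polynomials not to vanish. The matroid $M$ has rank $k^2$ and is a non-trivial tensor product of two uniform matroids. It is simple and connected by Theorem~\ref{thm:hlww}(i).

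\begin{lem}\label{lem:random}
For every $0\leq s\leq k^2$, a uniformly random set of $s$ cells is independent in $M$ with probability at least $1-2^{-k}$.
\end{lem}

\begin{proof}
Let $X$ be a set of $s$ cells. Call a cell of $X$ \emph{isolated} if no other cell of $X$ lies in its row or column.

We claim that $X$ is independent if it has at most $k$ non-isolated cells. These cells use at most $k$ rows and $k$ columns. So they lie in a product of two independent sets, and are independent. The two vectors of an isolated cell occur in no other cell of $X$, and tensors of rank one span $\Q^k\otimes\Q^k$. We can thus choose these vectors, one cell at a time, so that each isolated cell increases the rank. The claim follows by genericity.

Now reveal the cells of a random $X$ one at a time. A cell \emph{collides} if it shares a row or column with an earlier cell. Whatever the earlier cells are, this happens with probability at most $2sm/(m^2-s)\leq4k^2/m$.

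A non-isolated cell that does not collide shares a row or column with a later cell, which collides. Each row and each column contains at most one cell that does not collide. Hence the number of non-isolated cells is at most three times the number of colliding cells. With $j:=\lceil k/3\rceil$, the probability that $X$ is dependent is therefore at most
\[
\binom{k^2}{j}\Big(\frac{4k^2}{m}\Big)^j\leq\Big(\frac{12\,\mathrm e\,k^3}{m}\Big)^j\leq8^{-j}\leq2^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $U$ be the uniform matroid of rank $k^2$ on $n$ elements. It is simple, connected and representable over $\Q$. We claim that it is prime. In a non-trivial factorization, both factors would be simple and connected, so each would contain a circuit and have rank at least two. The first factor is isomorphic to a restriction of $U$ and has rank at most $k^2/2$. Then $U$ would have a circuit with at most $k^2/2+1$ elements, which is false.

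Let $M'$ be obtained from $M$ by a uniformly random relabeling. By Lemma~\ref{lem:random}, any fixed set $X$ has the same rank in $M'$ and $U$ with probability at least $1-2^{-k}$. If $|X|>k^2$, we apply the lemma to a fixed subset of $X$ of size $k^2$.

Consider an algorithm that makes at most $q$ queries. Fix its random choices, and run it on $U$. With probability at least $1-q2^{-k}$, the matroid $M'$ gives the same answers to all these queries, and so leads to the same output. As $U$ is prime and $M'$ is not, we must have $q2^{-k}\geq1/3$. Since $n=300^2k^6$, the theorem follows.
\end{proof}

\subsection{Disconnected matroids}

\begin{proof}[Proof of Proposition~\ref{prop:gi}]
Let $G_1,G_2$ be non-empty simple graphs. Adding three universal vertices to each does not affect whether they are isomorphic, so we may assume that both are $3$-connected. Let $M$ be the direct sum of their graphic matroids $N_1$ and $N_2$. A rational representation of $M$ is given by signed incidence matrices.

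If $G_1$ and $G_2$ are isomorphic, then $M$ is a tensor product of $N_1$ and the free matroid on two elements.

Conversely, suppose that $M$ is a non-trivial tensor product of $M_1$ and $M_2$. Let $K_1$ and $K_2$ be components of $M_1$ and $M_2$, respectively. The restriction of $M$ to $K_1\times K_2$ is a tensor product of these components, so it is connected by Theorem~\ref{thm:hlww}(i). The ranks of all these restrictions sum to the rank of $M$. Hence they are exactly the components of $M$.

As $M$ has two components, we may assume that $M_1$ is connected and that $M_2$ has two components. Each $N_i$ is then a tensor product of $M_1$ and a component of $M_2$. By Theorem~\ref{thm:hlww}(iii), both components of $M_2$ are single elements. Thus $N_1$ and $N_2$ are both isomorphic to $M_1$. By Whitney's theorem on $3$-connected graphs~\cite[Section 5.3]{Oxl}, $G_1$ and $G_2$ are isomorphic.
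\end{proof}

\end{document}
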